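\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\U}{{\mathcal U}}
\newcommand{\tmix}{T_{\rm mix}}

\begin{document}
\title{An elementary bound for the mixing time of the\\ random-to-random insertion shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof that the random-to-random insertion shuffle mixes within
$(1+o(1))\,n\log n$ steps. This implies the bound $1.5324\,n\log n$ of Morris and Qin.
The proof is an induction on the number of steps, and it uses only counting and the triangle inequality.
\end{abstract}

\section{Introduction}
If cards are pulled out of a deck one at a time and pushed back in at random, how long does the deck
remember its original order? This question has been studied with representation theory, with coupling
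and with entropy. The purpose of this paper is to show that a direct count gives a good answer.

Consider a Markov chain with transition matrix $P$ on a finite set $V$, whose stationary distribution
is the uniform distribution $\U$. Write $\|\mu-\nu\|=\frac12\sum_v|\mu(v)-\nu(v)|$ for the
{\it total variation distance} between two distributions. The {\it $\epsilon$-mixing time} of the chain is
\[
\tmix(\epsilon)=\min\Bigl\{t:\ \max_{x\in V}\|P^t(x,\cdot)-\U\|\le\epsilon\Bigr\}.
\]

In the {\it random-to-random insertion shuffle}, the states are the orderings of $n$ cards, and a step
moves a uniformly chosen card to an independent, uniformly chosen position.
Diaconis and Saloff-Coste \cite{DSC} showed that $O(n\log n)$ steps suffice.
Uyemura-Reyes \cite{U} obtained the constant $4$, and Saloff-Coste and Z\'u\~niga \cite{SZ} the constant $2$.
Morris and Qin \cite{MQ} lowered it to $1.5324$ ($1.5321$ in the journal version). They built a
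non-Markovian coupling, dominated it by an auxiliary finite chain, and computed an eigenvalue of that
chain numerically.

Two later results imply the Morris--Qin bound. Bernstein and Nestoridi \cite{BN} reached the constant
$\frac34$, which is sharp by a theorem of Subag \cite{S}. Their proof relies on the diagonalization of the
shuffle by Dieker and Saliola \cite{DS}, of which there is a simpler treatment in \cite{ABCCL}.
Recently Wang \cite{W} proved the bound $n\log n+n\log\log n+O(n)$, for a more general chain on the linear
extensions of a poset. Specialized to a deck of cards, this is the simplest earlier proof that we know.
It lifts the law of the deck to a density on $[0,1]^n$, applies Han's entropy inequality there, returns to
permutations by Jensen's inequality over the spacings of the coordinates, and concludes with monotonicity
of relative entropy and Pinsker's inequality.

Our contribution is a more elementary proof of a bound of the same strength as Wang's. It constructs no
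coupling, and it needs no eigenvalues, entropy or continuous state space. We start from two decks that
differ by a transposition and ask, for each set $A$ of cards, how well they can be told apart at time $t$
from the relative order of the cards in $A$. Conditioning on the last step gives a recursion for this
quantity, which we bound using an explicit weight on sets.

Three ingredients are taken from \cite{MQ}: the reduction to a single transposition (the idea behind path
coupling \cite{BD}), the description of a move by the card next to which the insertion is made, and the
symmetry that exchanges two labels. Tracing backwards a set that determines the final state is also a
familiar device. Our sets move essentially like the coalescing random walks dual to the voter model
\cite{HL}; see also information percolation \cite{LS}. The recursion was suggested by the commutation
relations between shuffling and inserting a card in \cite{DS,ABCCL}. As far as we know, its use for total
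variation distance and the choice of weight are new.

\section{Main result}
A {\it deck} is a list of the cards $1,\dots,n$ in some order, read from left to right. From now on $P$ and
$\tmix^{(n)}(\epsilon)$ refer to the random-to-random insertion shuffle of $n$ cards. Logarithms are natural,
and $a_n\lesssim b_n$ means that $\limsup_{n\to\infty} a_n/b_n\le1$.

\begin{theorem}\label{main}
Let $\epsilon,\delta\in(0,1)$ and $n\ge1/\delta$. Then
\begin{equation}\label{explicit}
\tmix^{(n)}(\epsilon)\le\left\lceil\frac{n}{1-\delta}\,\log\frac{4n}{\delta\epsilon}\right\rceil .
\end{equation}
Consequently $\tmix^{(n)}(\epsilon)\lesssim n\log n$, and in particular
$\tmix^{(n)}(\epsilon)\lesssim1.5324\,n\log n$, for every $\epsilon\in(0,1)$.
\end{theorem}

The value $\delta=\frac13$ is already enough for the theorem of Morris and Qin, while $\delta=1/\log n$ gives
$n\log n+n\log\log n+O(n)$ for fixed $\epsilon$. We deduce Theorem~\ref{main} from the next lemma, which is
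proved in Section~\ref{sec:proof}.

\begin{lemma}\label{swap}
Let $\delta\in(0,1)$ and $n\ge1/\delta$. If the deck $x'$ is obtained from the deck $x$ by exchanging two
cards, then
\[
\|P^t(x,\cdot)-P^t(x',\cdot)\|\le\frac4\delta\,e^{-(1-\delta)t/n}\qquad\mbox{for all $t\ge0$.}
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
The move from position $p$ to position $q$ is undone by the equally likely move from $q$ to $p$. So $P$ is
symmetric, and $\U$ is the average of the distributions $P^t(z,\cdot)$ over all decks $z$. One can pass from
any deck $y$ to any deck $z$ by fewer than $n$ exchanges of two cards. Hence Lemma~\ref{swap} and the triangle
inequality give
\[
\|P^t(y,\cdot)-\U\|\le\max_z\|P^t(y,\cdot)-P^t(z,\cdot)\|\le\frac{4n}{\delta}\,e^{-(1-\delta)t/n}.
\]
This is at most $\epsilon$ when $t$ is the right side of (\ref{explicit}), which proves (\ref{explicit}).
It follows that $\limsup_{n}\tmix^{(n)}(\epsilon)/(n\log n)\le1/(1-\delta)$, and we let $\delta\to0$.
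\end{proof}

\section{Proof of Lemma \ref{swap}}\label{sec:proof}
For a deck $y$ and cards $a,b$, let $yM_{a,b}$ be the deck obtained by taking out card $a$ and putting it
back immediately to the right of card $b$, or at the left end if $b=a$. For each $a$, the $n$ choices of $b$
give the $n$ possible positions. A step of the shuffle therefore applies $M_{a,b}$ for a pair $(a,b)$ chosen
uniformly from the $n^2$ ordered pairs of cards.

For a set $A$ of cards, let $y|_A$ be the list that remains when the cards outside $A$ are deleted from $y$.
Define
\[
A_{a,b}=
\begin{cases}
A & \mbox{if $a\notin A$;}\\
(A\cup\{b\})\setminus\{a\} & \mbox{if $a\in A$.}
\end{cases}
\]
Observe that $a\notin A_{a,b}$ and $|A_{a,b}|\le|A|$ in all cases.

\subsection{The recursion}
Let $i$ and $j$ be the two cards whose exchange turns $x$ into $x'$, and let $X_t$ and $X'_t$ be the decks
after $t$ steps, starting from $x$ and $x'$ respectively. Let $D_t(A)$ be the total variation distance between
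the laws of $X_t|_A$ and $X'_t|_A$. Our goal is to bound $D_t(\{1,\dots,n\})$.

\begin{lemma}\label{recursion}
If $A$ contains neither $i$ nor $j$, then $D_t(A)=0$ for all $t\ge0$. Moreover, for every set $A$ and
every $t\ge0$,
\[
D_{t+1}(A)\le\frac1{n^2}\sum_{a,b}D_t(A_{a,b}).
\]
\end{lemma}

\begin{proof}
The shuffle can be carried out by choosing positions, without looking at the cards. So exchanging $i$ and $j$
in $X_t$ produces a deck with the law of $X'_t$. If $i,j\notin A$, this exchange does not affect $X_t|_A$,
and the first statement follows.

For the second statement, fix $A$, $a$ and $b$. We claim that $(yM_{a,b})|_A$ is a function of
$y|_{A_{a,b}}$. If $a\notin A$, the two lists are equal. If $a\in A$, start from $y|_{A_{a,b}}$, insert $a$
immediately to the right of $b$ (at the left end if $b=a$), and then delete $b$ if $b\notin A$. The result is
$(yM_{a,b})|_A$, as claimed.

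By the triangle inequality, applying the same function to two random variables cannot increase the distance
between their laws. Thus the laws of $(X_tM_{a,b})|_A$ and $(X'_tM_{a,b})|_A$ are at distance at most
$D_t(A_{a,b})$. The averages of these laws over $(a,b)$ are the laws of $X_{t+1}|_A$ and $X'_{t+1}|_A$, so the
triangle inequality finishes the proof.
\end{proof}

Define the {\it weight} of a set $A$ of cards by
\[
f(A)=|A\cap\{i,j\}|\cdot\bigl(|A|-1+\delta n\bigr).
\]
The first factor can grow when $A$ is replaced by $A_{a,b}$, and this is more likely when $A$ is large. But
large sets are also more likely to shrink, and the second factor lets one effect pay for the other.

\begin{lemma}\label{weight}
Let $\lambda=1-(1-\delta)/n$. If $A$ contains at least one of $i$ and $j$, then
\[
\frac1{n^2}\sum_{a,b}f(A_{a,b})\le\lambda f(A).
\]
\end{lemma}

\begin{proof}
Put $m=|A|$ and $w=f(A)$. We must show that the $n^2$ changes $f(A_{a,b})-w$ add up to at most
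$-(1-\delta)nw$.

Suppose that $A$ contains both $i$ and $j$. Then no pair $(a,b)$ increases the weight, and each of the $2n$
pairs with $a\in\{i,j\}$ lowers it by at least $w/2$. The changes add up to at most $-nw$.

Now suppose that $A$ contains exactly one of the two cards, say $i$. Then $w=m-1+\delta n\ge m$, because
$\delta n\ge1$. The following pairs change the weight.
\[
\begin{array}{l|c|l|c}
\mbox{pairs $(a,b)$} & \mbox{number} & \mbox{effect on $A$} & \mbox{change in weight}\\ \hline
a=i,\ \ b\ne j & n-1 & \mbox{$i$ leaves and $j$ stays out} & -w\\
a\in A\setminus\{i\},\ \ b=j & m-1 & \mbox{$j$ replaces $a$} & +w\\
a\in A\setminus\{i\},\ \ b\in A & (m-1)m & \mbox{$a$ is deleted} & -1
\end{array}
\]
Every other pair leaves $A$ unchanged, or replaces $i$ by $j$, or replaces a card outside $\{i,j\}$ by another
such card. None of these affects the weight. So the changes add up to
\[
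-(n-1)w+(m-1)w-(m-1)m\;=\;-nw+m(w-m+1)\;=\;-nw+\delta nm,
\]
which is at most $-(1-\delta)nw$ since $m\le w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{swap}]
We show by induction on $t$ that
\begin{equation}\label{induction}
D_t(A)\le\frac{\lambda^t f(A)}{\delta n}\qquad\mbox{for every set $A$ of cards.}
\end{equation}
If $A$ contains neither $i$ nor $j$, both sides are zero for all $t$, by Lemma~\ref{recursion}. Suppose then
that $A$ contains $i$ or $j$. Since $f(A)\ge\delta n$ and $D_0(A)\le1$, the inequality holds for $t=0$. If
(\ref{induction}) holds at time $t$, then Lemmas~\ref{recursion} and~\ref{weight} give
\[
D_{t+1}(A)\le\frac1{n^2}\sum_{a,b}D_t(A_{a,b})
\le\frac{\lambda^t}{\delta n}\cdot\frac1{n^2}\sum_{a,b}f(A_{a,b})
\le\frac{\lambda^{t+1}f(A)}{\delta n}.
\]
This proves (\ref{induction}). The lemma is the case $A=\{1,\dots,n\}$, because then
$f(A)=2(n-1+\delta n)\le4n$, and $\lambda^t\le e^{-(1-\delta)t/n}$.
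\end{proof}

\end{document}
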